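\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\hg}{\mathfrak{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Bogomolov theorems for specializations]{Bogomolov theorems for specializations of function field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the elements of small height in a specialization of an extension $F/K(T)$, with $K$ a number field, are values of functions of small height in $F$. The estimate depends on two local invariants and not on the degree, so it transfers the geometric Bogomolov property of an infinite extension to its specializations. For elliptic curves with squarefree discriminant this gives a height gap in the field of a torsion point which grows linearly with the logarithm of the discriminant. It also produces a field with the Northcott property whose compositum with $\Qq^{(2)}$ has elements of arbitrarily small positive height.
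\end{abstract}

\maketitle

\section{Introduction}

Our subject is the behaviour of heights when an algebraic function field extension is specialized. The main result does not involve the degree of the extension, which may therefore be infinite.

Let $K$ be a number field, $F/K(T)$ an extension of degree $n$, and $F_{t_0}$ its specialization at an unbranched point $t_0\in K$. The Hilbert and Tchebotarev properties studied by Checcoli and D\`ebes \cite{CD} compare the Galois groups of $F$ and $F_{t_0}$. At the end of their paper they consider a second comparison, suggested by Ellenberg (see \cite{El}). A non-constant function $f\in F$ has a \emph{geometric height}
\[\hg(f)=[F:K(f)]/[F:K(T)],\]
which is an analog of the Weil height $h$. An infinite extension has the \emph{geometric Bogomolov property} if $\hg$ is bounded away from $0$ on non-constant functions. This means that the gonality of the corresponding curves grows linearly. It is known for modular curves \cite{Ab} and more generally for expanding towers \cite{EHK}. It is shown in \cite{CD} that the arithmetic criterion of Bombieri and Zannier for the Bogomolov property has no geometric counterpart.

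We show that information does pass in the other direction, from geometry to arithmetic. Two numbers are attached to $t_0$ (\S\ref{ssec:radius}). The \emph{radius} $\rho$ measures the discs around $t_0$ on which the functions of $F$ are analytic. It is typically of the order of $h(t_0)$. The \emph{defect} $\kappa$ measures how far the values of the integral functions are from filling up the ring of integers of $F_{t_0}$. Theorem \ref{thm:main} says that, when $\rho>0$ and $F_{t_0}$ is a field,

\medskip
\noindent
\emph{every $\alpha\in F_{t_0}$ with $h(\alpha)+\kappa+\log 2<\rho/12$ is the value of a function $f\in F$ such that}
\[\hg(f)\le 6\,(h(\alpha)+\kappa+\log 2)/\rho .\]

\noindent
This is optimal up to the constants. In particular, if $\hg\ge c$ on $F\setminus K$, with $c\le 1/2$, then
\[h(\alpha)\ge c\rho/6-\kappa-\log 2\qquad\text{for all }\alpha\in F_{t_0}\setminus K.\]
The usual tool for such lower bounds is Silverman's discriminant inequality \cite{Si1}, which underlies \cite[theorem 1]{BZ} and \cite{Wi}. For a generator of $F_{t_0}$ it has a factor of order $1/n$ in place of $c$, and so it says nothing in the limit of an infinite tower.

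In \S\ref{sec:situations} we apply this to torsion points. Let $E/\Qq$ be an elliptic curve with squarefree minimal discriminant $\Delta$ and no rational isogeny of prime degree. Let $Q$ be a point whose order is a power of a prime of good reduction. Theorem \ref{thm:torsion} gives
\[h(\alpha)\ge \frac1{3000}\log\frac{|\Delta|}{\max(1,|j(E)|)}-4\qquad\text{for all }\alpha\in\Qq(Q)\setminus\Qq.\]
This is an arithmetic counterpart of Abramovich's gonality bound \cite{Ab}. Habegger \cite{Ha} proved the Bogomolov property for the larger field generated by all torsion points, but his lower bound does not grow with the curve. The recent bounds for fields of bounded root discriminant (see \cite{JT}) are also of a different kind: they decrease when the discriminant grows.

\S\ref{sec:question} concerns the Northcott property, that is, the finiteness of all sets of bounded height. Let $K^{(d)}$ be the compositum of all extensions of $K$ of degree $\le d$. Bombieri and Zannier \cite{BZ} proved that $K^{(2)}$ has this property for every number field $K$, and asked about $K^{(d)}$. We do not settle their question, which is still open for $d\ge3$; see \cite{MTWY} and \cite{Ka} for the latest progress. We show that the natural inductive step towards it is false (theorem \ref{thm:northcott}):

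\medskip
\noindent
\emph{there is a field $\mathcal K\subset\Qb$ with the Northcott property such that $\mathcal K\,\Qq^{(2)}$, and so $\mathcal K^{(2)}$, does not even have the Bogomolov property.}
\medskip

The main theorem is modelled on the method of Reider \cite{Re}, in the form used by Lazarsfeld \cite{Laz}: a pencil of low degree on a curve of large self-intersection extends to the ambient surface. That method rests on Bogomolov's instability theorem, which has arithmetic versions due to Miyaoka, Moriwaki \cite{Mo} and Soul\'e \cite{So}. Our proof does not use them. It combines a count of auxiliary polynomials with a zero estimate of the type introduced by Dyson \cite{Dy}, \cite{Bo1}. The same count gives an irreducibility statement, theorem \ref{thm:main} (a), for which we claim no novelty. It belongs to the approach to Hilbert's theorem of Sprind\v zuk, Bombieri \cite{Bo2} and D\`ebes \cite{De}, and is a form of the connectedness principle of Ihara \cite{Ih} and Bost \cite{Bost}.

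\section{The specialization theorem}\label{sec:main}

\subsection{Preliminaries}

\subsubsection{Heights}
Absolute values on number fields extend the usual ones on $\Qq$. For a place $v$ of $K$ put $n_v=[K_v:\Qq_v]/[K:\Qq]$, so that $h(x)=\sum_v n_v\log\max(1,|x|_v)$.

Let $F/K(T)$ be of degree $n$. By a \emph{point} $y$ of $F$ we mean a closed point of the associated smooth projective curve, and $\deg y$ is its degree over $K$. For $f\in F$ we have
\[\hg(f)=\frac1n\sum_y\deg y\cdot\max(0,-\ord_y f).\]
We use this formula as the definition for constants too. The height $\hg(f)$ does not change if $F$ is enlarged. An algebraic extension $F/K(T)$, finite or not, has the \emph{geometric Bogomolov property with constant $c>0$} if $\hg(f)\ge c$ for all $f\in F\setminus K$.

\subsubsection{Radius and defect}\label{ssec:radius}
Let $F/K(T)$ be of degree $n$, let $t_0\in K$ be unbranched, and put $u=T-t_0$. The \emph{specialization} $F_{t_0}$ is the product of the residue fields of the points above $t_0$. It is a $K$-algebra of dimension $n$. If $z$ is such a point, with residue field $L$, Taylor expansion at $z$ embeds $F$ in $L((u))$.

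\begin{definition}
A \emph{system of discs} at $t_0$ consists of a finite set $S$ of places of $K$, containing the archimedean ones, and of numbers $r_v>0$ ($v\in S$) with the following property. For every $f\in F$ integral over $K[T]$, the Taylor series of $f$ at each point above $t_0$ has radius of convergence $\ge r_v$ at all places above $v$. The \emph{radius} of the system is
\[\rho=\sum_{v\in S}n_v\log r_v .\]
\end{definition}

At an archimedean place the condition holds if the complex disc $|u|_v<r_v$ contains no branch point.

Let $O_S$ be the ring of $S$-integers of $K$, and $R$ the integral closure of $O_S[u]$ in $F$. Denote by $\Oo$ the image of $R$ in $F_{t_0}$, and by $\widetilde\Oo$ the integral closure of $O_S$ in $F_{t_0}$. The conductor $\mathfrak c$ is the largest ideal of $\widetilde\Oo$ contained in $\Oo$.

\begin{definition}
The \emph{defect} of $F$ at $t_0$ (outside $S$) is
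\[\kappa=\frac{\log\#(\widetilde\Oo/\mathfrak c)}{n\,[K:\Qq]} .\]
\end{definition}

For $v\notin S$ we write $O_v$, $R_v$, $\Oo_v$, $\widetilde\Oo_v$, $\mathfrak c_v$ for the localizations at $v$. The defect is a sum of local terms $\kappa_v\ge0$, and $\kappa_v=0$ exactly when $\Oo_v$ is integrally closed. We will use the following fact.

\medskip
\noindent
(*) \emph{If $g\in R_v$ vanishes to order $\ge a$ at every point above $t_0$, then $g\in u^aR_v$.}
\medskip

\noindent
Indeed $g/u^a$ is integral over $K[u]$. The coefficients of its characteristic polynomial then lie in $K[u]\cap O_v[u,u^{-1}]=O_v[u]$.

\subsection{Main statements}

\subsubsection{Finite extensions}
If $F_{t_0}$ is a field, there is a single point $z$ above $t_0$. For $\alpha\in F_{t_0}$ we then put
\[\eta(\alpha)=\min\Big(\frac12,\ \min\{\hg(f): f\in F,\ f(z)=\alpha\}\Big).\]

\begin{theorem}\label{thm:main}
Let $F/K(T)$ be a finite extension, given with a system of discs at $t_0$ of radius $\rho>0$. Let $\kappa$ be the defect.

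\smallskip
\noindent
{\rm (a)} If $\kappa=0$, then $F_{t_0}$ is a field.

\smallskip
\noindent
{\rm (b)} If $F_{t_0}$ is a field, then for every $\alpha\in F_{t_0}$,
\[h(\alpha)+\kappa+\log2\ \ge\ \frac{\rho}{6}\,\eta(\alpha).\]
\end{theorem}

\subsubsection{Infinite extensions}
Let $F/K(T)$ be algebraic and unbranched at $t_0$. A system of discs for $F$ is one that works for all finite subextensions. The defect of $F$ is the supremum of their defects, and $F_{t_0}$ is the direct limit of their specializations.

\begin{corollary}\label{cor:main}
Let $F/K(T)$ have the geometric Bogomolov property with constant $c\le1/2$, and let $\rho>0$ be the radius of a system of discs at $t_0$. Assume that $F_{t_0}$ is a field, which is automatic if $\kappa=0$. Then
\[h(\alpha)\ge \frac{c\rho}{6}-\kappa-\log 2\qquad\text{for all }\alpha\in F_{t_0}\setminus K.\]
\end{corollary}

\begin{proof}
Apply the theorem to a finite subextension whose specialization contains $\alpha$. A function with value $\alpha$ is not in $K$, so $\eta(\alpha)\ge c$.
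\end{proof}

\subsection{Proof of theorem \ref{thm:main}}
Fix a point $z$ above $t_0$, with residue field $L$, and an element $\alpha\in L$.

\subsubsection{Leading terms}\label{ssec:leading}
Order the pairs $(a,b)\in\Zz^2$ by increasing $a+b$ and, for equal sums, by decreasing $b$. A non-zero $P\in F[X]$ has an expansion
\[P=\sum c_{a,b}\,u^a(X-\alpha)^b\qquad(c_{a,b}\in L).\]
Let $\nu(P)$ be the first pair with $c_{a,b}\ne0$, and let $c(P)$ be this coefficient. We have $\nu(PP')=\nu(P)+\nu(P')$ and $c(PP')=c(P)c(P')$.

If $\phi\in F$ and $\phi(z)=\alpha$, then $\nu(X-\phi)=(0,1)$ and $c(X-\phi)=1$. Write $P=\sum_kP_k\,(X-\phi)^k$ with $P_k\in F$. The non-zero terms of this sum have distinct values of $\nu$. Therefore
\begin{equation}\label{eq:lead}
\nu(P)=(a,b)\ \Longrightarrow\ \ord_zP_b=a\ \text{ and }\ c(P)=(P_b/u^a)(z).
\end{equation}

\subsubsection{The zero estimate}
For a point $y$, let $\ord_yP$ be the least order at $y$ of the coefficients of $P$. Put
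\[\delta(P)=-\frac1n\sum_y\deg y\cdot\ord_yP .\]
This number is $\ge0$ and does not change if $P$ is multiplied by an element of $F^*$. It is additive on products by Gauss's lemma, and $\delta(X-f)=\hg(f)$.

\begin{lemma}\label{lem:zero}
Assume that $F_{t_0}=L$ and put $\eta=\eta(\alpha)$. If $P\in F[X]$ is non-zero, of degree $m$, and $\nu(P)=(a,b)$, then
\[a\le \delta(P)+\ord_zP+\eta\,(m-2b).\]
\end{lemma}

\begin{proof}
Both sides are additive on products, and they are equal for $P\in F^*$. So we may assume that $P$ is irreducible and that $\ord_zP=0$.

Suppose $m=1$ and let $f$ be the root of $P$. If $f(z)=\alpha$, then $(a,b)=(0,1)$ and the claim is $\eta\le\hg(f)$, which is true. Otherwise $(a,b)=(0,0)$ and the claim is trivial.

Suppose $m\ge2$ and put $\mu=a+b$. As $2\eta\le1$, it suffices to prove that $\mu\le\delta(P)+\eta m$. Note that $\deg z=n$.

If $\eta<1/2$, choose $f\in F$ with $f(z)=\alpha$ and $\hg(f)=\eta$. The function $P(f)$ is non-zero since $P$ is irreducible. Its order at $z$ is $\ge\mu$. Its order at any other point $y$ is $\ge\ord_yP+m\min(0,\ord_yf)$. Its divisor has degree $0$, so $\mu-\delta(P)-m\eta\le0$.

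If $\eta=1/2$, we use instead the discriminant of $P$, which is a non-zero function. At any point $y$ its order is $\ge(2m-2)\ord_yP$. The polynomial $u^{-\mu}P(\alpha+uX)$ has coefficients in $L[[u]]$, and its discriminant is $u^{m(m-1)-\mu(2m-2)}\disc P$. Hence $\ord_z\disc P\ge(m-1)(2\mu-m)$. It follows that $(m-1)(2\mu-m)\le(2m-2)\delta(P)$, that is, $\mu\le\delta(P)+m/2$.
\end{proof}

\subsubsection{Counting auxiliary polynomials}
Choose a basis $\omega_1,\dots,\omega_n$ of $F/K(T)$ in $R$. Choose an integer $d_0$ such that no $\omega_l/u^{d_0}$ has a pole above $T=\infty$. For integers $d,m\ge0$, let $V(d,m)\subset F[X]$ be the $K$-vector space with basis
\[\omega_l\,u^iX^k\qquad(1\le l\le n,\ 0\le i\le d,\ 0\le k\le m).\]
The coefficients of a non-zero $P\in V(d,m)$ have no poles outside $T=\infty$, so
\begin{equation}\label{eq:degree}
\delta(P)+\frac{[L:K]}{n}\ord_zP\le d+d_0 .
\end{equation}
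Below, the constants $C$ and those implied by $O(\cdot)$ may depend on all the data except $d$, $m$ and $\Sigma$. Put $H=h(\alpha)+\kappa+\log2$.

\begin{lemma}\label{lem:count}
Assume that $F_{t_0}=L$, or that $\kappa=0$ and $m=0$. Let $\Sigma$ be a finite set of pairs containing $\nu(P)$ for all non-zero $P\in V(d,m)$, and put $\lambda=\rho\max\{a:(a,b)\in\Sigma\}$. Then
\[n(m+1)\sum_{i=0}^d(\lambda-i\rho)\le[L:K]\sum_{(a,b)\in\Sigma}(\lambda-a\rho+mH)+\varepsilon,\]
where $\varepsilon=O\big((\#\Sigma+(d+1)(m+1))\log(d+m+2)\big)$.
\end{lemma}

\begin{proof}
We use the count of elements of a number field $k$ in an adelic box \cite[chapter V, \S1]{Lang}. Let $(B_v)$ be positive numbers, almost all equal to $1$, and put $B=\prod_vB_v^{[k_v:\Qq_v]}$. The number of $x\in k$ with $|x|_v\le B_v$ for all $v$ is at most $C\max(1,B)$. It is at least $B/C$ if $B_v=1$ outside a fixed finite set.

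Put $\lambda_v=\lambda$ for $v$ archimedean and $\lambda_v=0$ otherwise. Let $\mathcal P$ be the set of polynomials $\sum x_{l,i,k}\,\omega_lu^iX^k\in V(d,m)$ such that
\[x_{l,i,k}\in O_S,\qquad |x_{l,i,k}|_v\le e^{\lambda_v}r_v^{-i}\quad(v\in S).\]
Then
\begin{equation}\label{eq:lower}
\frac{\log\#\mathcal P}{[K:\Qq]}\ge n(m+1)\sum_{i=0}^d\big(\lambda-i\rho-O(1)\big).
\end{equation}
Let $P$ be a non-zero difference of two elements of $\mathcal P$, with $\nu(P)=(a,b)$. We bound $c(P)$ at each place $w$ of $L$. Let $v$ be the place of $K$ below $w$.

\smallskip
\emph{Suppose $v\in S$.} The Taylor series $\sum_s\omega_{l,s}u^s$ of $\omega_l$ converges on the disc $|u|_w<r_v$. It is bounded there, because it satisfies a monic equation over $K[u]$. Cauchy's inequalities give $|\omega_{l,s}|_w\le Cr_v^{-s}$. Expanding each $X^k$ in powers of $X-\alpha$, we obtain
\begin{equation}\label{eq:inS}
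|c(P)|_w\le C\,C_v\,e^{\lambda_v}\,r_v^{-a}\max(1,|\alpha|_w)^m,
\end{equation}
with $C_v=(d+1)(m+1)2^m$ for $v$ archimedean and $C_v=1$ otherwise.

\smallskip
\emph{Suppose $v\notin S$ and $F_{t_0}=L$.} The ring $\widetilde\Oo_v$ is a principal ideal domain. Let $\gamma$ generate $\mathfrak c_v$, and write $\alpha=\alpha_1/\alpha_0$ with $\alpha_0,\alpha_1\in\widetilde\Oo_v$ coprime. There are $\phi_0,\phi_1\in R_v$ with values $\gamma\alpha_0$ and $\gamma\alpha_1$ at $z$. Apply \eqref{eq:lead} with $\phi=\phi_1/\phi_0$. As $P\in R[X]$, the function $\phi_0^mP_b$ is in $R_v$. It vanishes to order $a$ at $z$, so it is in $u^aR_v$ by (*). Hence $(\gamma\alpha_0)^mc(P)\in\Oo_v$, and
\begin{equation}\label{eq:outS}
|c(P)|_w\le|\gamma|_w^{-m}\max(1,|\alpha|_w)^m .
\end{equation}

\smallskip
\emph{Suppose $v\notin S$, $\kappa=0$ and $m=0$.} There is $e\in R_v$ with value $1$ at $z$ and $0$ at the other points above $t_0$. By (*) we have $e^aP\in u^aR_v$. So $|c(P)|_w\le1$, which is \eqref{eq:outS} again.

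\smallskip
We multiply the bounds \eqref{eq:inS} and \eqref{eq:outS} over all places. As $\lambda\ge a\rho$, we find that $c(P)$ lies in a set $\mathcal C_{a,b}\subset L$, containing $0$ and independent of $P$, such that
\begin{equation}\label{eq:upper}
\frac{\log\#\mathcal C_{a,b}}{[L:\Qq]}\le\lambda-a\rho+mH+O(\log(d+m+2)).
\end{equation}

Now run through the pairs of $\Sigma$ in order, and sort the elements of $\mathcal P$ according to their coefficients at these pairs. Suppose two elements have the same coefficients at all pairs of $\Sigma$ preceding $(a,b)$. Their difference is zero or has $\nu\ge(a,b)$, so their coefficients at $(a,b)$ differ by an element of $\mathcal C_{a,b}$. Thus at this step each class splits into at most $\#\mathcal C_{a,b}$ classes. At the end all classes are singletons. Hence $\#\mathcal P\le\prod_\Sigma\#\mathcal C_{a,b}$, and we conclude by \eqref{eq:lower} and \eqref{eq:upper}.
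\end{proof}

\subsubsection{End of proof}
(a) Take $m=0$ and put $\theta=n/[L:K]$. By \eqref{eq:degree} we may take for $\Sigma$ the set of pairs $(a,0)$ with $0\le a\le\theta(d+d_0)$. Then $\lambda=O(d)$. After division by $n$, lemma \ref{lem:count} reads
\[\lambda d-\rho\,\frac{d^2}2\le\lambda d-\rho\,\theta\,\frac{d^2}2+O(d\log d).\]
Letting $d\to\infty$ gives $\theta\le1$. So $F_{t_0}=L$.

\smallskip
(b) Put $\eta=\eta(\alpha)$. We may assume $\eta>0$. Let $m$ be large and take $d=\lfloor\eta m\rfloor$. By lemma \ref{lem:zero} and \eqref{eq:degree} we may take
\[\Sigma=\{(a,b):\ 0\le b\le m,\quad 0\le a\le2\eta(m-b)+d_0\}.\]
Then $\lambda=O(m)$. Both $\#\Sigma$ and $(m+1)(d+1)$ are equal to $\eta m^2+O(m)$, so the terms in $\lambda$ in lemma \ref{lem:count} cancel up to $O(m^2)$. Furthermore
\[(m+1)\sum_{i=0}^di=\frac12\eta^2m^3+O(m^2),\qquad\sum_{(a,b)\in\Sigma}a=\frac23\eta^2m^3+O(m^2).\]
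As $[L:K]=n$, the lemma gives
\[\frac16\,\rho\,\eta^2m^3\le H\eta\,m^3+O(m^2\log m).\]
Letting $m\to\infty$, we obtain $H\ge\rho\eta/6$. \qed

\section{Situations with small defect}\label{sec:situations}

\subsection{Main statements}

\subsubsection{Transversal places}
A place at which $t_0$ meets the branch locus transversally does not contribute to the defect, whatever the ramification indices are.

\begin{proposition}\label{prop:transversal}
Let $v\notin S$ and let $\Phi\in O_v[u]$ be non-zero modulo $v$. Assume that $R_v[1/\Phi]$ is \'etale over $O_v[u][1/\Phi]$, and that $\Phi(0)$ is a unit or a uniformizer of $O_v$. Then $\kappa_v=0$.
\end{proposition}

\begin{proof}
By (*) we have $\Oo_v=R_v/uR_v$. If $\Phi(0)$ is a unit, this ring is \'etale over $O_v$. Otherwise let $A$ be the strict henselization of $O_v[u]$ at the maximal ideal containing $u$. Then $(\Phi,u)$ is a regular system of parameters of $A$. The ring $A/\Phi A$ has characteristic $0$, so the ramification along $\Phi=0$ is tame. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, $R_v\otimes A$ is a product of rings $A[Z]/(Z^e-\Phi)$. Their quotients by $u$ are defined by Eisenstein polynomials, so they are discrete valuation rings. Hence $\Oo_v$ is regular.
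\end{proof}

\subsubsection{Torsion points}

\begin{theorem}\label{thm:torsion}
Let $E/\Qq$ be an elliptic curve with squarefree minimal discriminant $\Delta$ and no rational isogeny of prime degree. Let $Q\in E(\Qb)$ be a point of order $N$ prime to $\Delta$. Then every $\alpha\in\Qq(Q)\setminus\Qq$ satisfies
\[h(\alpha)\ge\frac1{3000}\log\frac{|\Delta|}{\max(1,|j(E)|)}-1-4\sum_p\frac{\log p}{p-1},\]
where $p$ runs over the prime factors of $N$ at which $E$ is ordinary.
\end{theorem}

The bound depends only on the prime factors of $N$, so it holds throughout an infinite tower of division points. If $N$ is a prime power, the last two terms together are greater than $-4$.

For bounded $|j(E)|$ the order of growth is optimal. Indeed, for $N\ge2$ the abscissa of $Q$ on a reduced minimal model is irrational, and it has height $O(\log|\Delta|)$ \cite{Si2}.

\subsection{Proof of theorem \ref{thm:torsion}}
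Put $J=\max(1,|j(E)|)$. We may assume $N\ge2$ and $|\Delta|/J>63^2$, as otherwise there is nothing to prove. Take a minimal Weierstrass equation of $E$, with the usual quantities $a_i$, $c_4$, $c_6$. At each prime factor of $\Delta$ the reduction has type $I_1$, so this prime divides neither $c_4$ nor $c_6$. In particular $c_4\ne0$.

Let $E_T$ be the curve over $\Zz[T]$ obtained by replacing $a_6$ with $a_6+T$. It has the same $c_4$, and its discriminant is
\[\Delta(T)=\Delta+c_6T-432T^2 .\]
Let $F$ be the field generated over $\Qq(T)$ by a point of order $N$ of $E_T$. We apply corollary \ref{cor:main} to $F$, with $t_0=0$ and $S=\{\infty\}$. Let $n=N^2\prod_{p\mid N}(1-p^{-2})$ be the number of points of order $N$. Note that $n>N^2/2$.

\subsubsection{The geometric constant}
The function $j(E_T)=c_4^3/\Delta(T)$ has degree $2$. So the geometric monodromy group of $E_T$ has an image of index $\le2$ in $\PSL_2(\Zz)$, and this image is normal. The roots of $\Delta(T)$ are simple, since $c_6^2+1728\Delta=c_4^3\neq0$. So the group contains a conjugate of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and its image is all of $\PSL_2(\Zz)$. It then contains an element of square $-1$, and is equal to $\SL_2(\Zz)$.

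Thus $F/\Qq(T)$ is regular of degree $n$. Its curve dominates $X_1(N)$, so its gonality is at least that of $X_1(N)$. By Abramovich's theorem \cite{Ab}, the complex gonality of the modular curve of a congruence subgroup of index $D$ in $\PSL_2(\Zz)$ is at least $7D/800$. Here $D\ge n/2$. So $F$ has the geometric Bogomolov property with constant $c=7/1600$.

\subsubsection{The specialization}
The algebra $F_0$ is that of the points of order $N$ of $E$. Let $G$ be the image of the Galois group of $\Qq$ acting on $E[N]$. By the theory of the Tate curve, inertia at a prime factor of $\Delta$ provides an element of $G$ with matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in some basis. If $\ell^k$ exactly divides $N$, the $\ell$-primary part $\tau$ of this element is also in $G$. As $E[\ell]$ is irreducible, some $G$-conjugate of $\tau$ has a different fixed line modulo $\ell$. These two elements generate the factor $\SL_2(\Zz/\ell^k\Zz)$. Hence $G\supset\SL_2(\Zz/N\Zz)$, and $F_0$ is a field isomorphic to $\Qq(Q)$.

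\subsubsection{The radius}
The finite branch points of $F$ are roots of $\Delta(T)$. There is no such root in the open disc of radius $|\Delta|/(|c_6|+\sqrt{432|\Delta|})$. We have $c_6^2=(j(E)-1728)\Delta$, so $|c_6|\le\sqrt{1729J|\Delta|}$. We may therefore take
\[\rho=\frac12\log\frac{|\Delta|}{J}-\log63>0 .\]

\subsubsection{The defect}
If $p\nmid N$, proposition \ref{prop:transversal} applies with $\Phi=\Delta(T)$ and gives $\kappa_p=0$.

Let $p^k$ exactly divide $N$, with $k\ge1$. The scheme $E_T[N]$ is finite and flat over the local ring of $\Zz[T]$ at $(p,T)$. So $\Oo_p$ contains the image in $F_0$ of the coordinate ring of $E[N]$ over $\Zz_{(p)}$. We may compute conductors after extending scalars to the ring $W$ of Witt vectors of $\overline{\mathbb F}_p$. Normalize valuations so that $p$ has valuation $1$. Then $\kappa_p/\log p$ is the mean valuation of the conductor over the $n$ geometric points.

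\smallskip
\emph{Supersingular case.} Here $E[p^k]$ lies in the formal group. The image of the coordinate ring is a product of copies of $W[[x]]/(g)$, where $g=[p^k](x)/[p^{k-1}](x)$. As $g(0)=p$, this is a discrete valuation ring. So $\kappa_p=0$.

\smallskip
\emph{Ordinary case.} Over $W$, the scheme $E[N]$ is a disjoint union of torsors under $\mu_{p^k}$. Each has a coordinate ring
\[A=W[x]/(x^{p^k}-q),\qquad q\in1+pW.\]
Write $q=q_0^{p^s}$ with $q_0\in1+pW$ and $s\le k$ maximal, and put $y=x^{p^{k-s}}/q_0$. Then $A$ is free over $A_0=W[y]/(y^{p^s}-1)$. The normalization of $A_0$ is $\widetilde A_0=\prod_{i=0}^sW[\zeta_i]$, with $\zeta_i$ of order $p^i$. We have
\[A\otimes_{A_0}\widetilde A_0=\prod_{i=0}^sW[\zeta_i][x]/(x^{p^{k-s}}-\zeta_iq_0).\]

This ring is normal. That is clear if $s=k$. If $s<k$, it suffices to see that $\zeta_iq_0-1$ is a uniformizer of $W[\zeta_i]$, for then the equation is Eisenstein in $x-1$. This is immediate if $\zeta_i\notin W$. If $\zeta_i\in W$, it follows from the maximality of $s$, because every element of $1+p^2W$ is the $p$-th power of an element of $1+pW$.

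The conductor of $A$ therefore contains that of $A_0$. On the $i$-th factor, the latter is the quotient of $p^s$ by the different of $W[\zeta_i]$. Its valuation is $s$ for $i=0$, and $s-i+1/(p-1)$ for $i\ge1$. The mean of these numbers, weighted by the degrees, is $2(1-p^{-s})/(p-1)$. So the conductor of the coordinate ring of $E[N]$ has mean valuation $\le2/(p-1)$ over the $N^2$ geometric points. Its projection to the factor given by the points of order $N$ lies in the conductor of $\Oo_p\otimes W$. As $n>N^2/2$, we get $\kappa_p\le4\log p/(p-1)$.

\smallskip
Corollary \ref{cor:main} now gives
\[h(\alpha)\ge\frac7{9600}\Big(\frac12\log\frac{|\Delta|}J-\log63\Big)-\log2-4\sum_p\frac{\log p}{p-1},\]
which implies the theorem. \qed

\section{A question on infinite extensions}\label{sec:question}

\subsection{The question and the main result}
The Northcott property passes to finite extensions \cite[theorem 2.1]{DZ}. For a number field $K$, it also passes to abelian extensions of $K$ of finite exponent \cite{BZ}. It need not pass to Galois closures \cite{Fe} or to composita \cite{Wi}.

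One may ask whether the theorem of \cite{BZ} remains true over any base field with the Northcott property. A positive answer would settle the question of Bombieri and Zannier for $d=3$ and $d=4$, since these fields $K^{(d)}$ are reached from $K$ by finitely many abelian steps of finite exponent. The same point arises in Kala's recent decomposition of $K^{(3)}$ as the compositum of a field with the Northcott property and an abelian extension of $K$ of finite exponent \cite[theorem 5]{Ka}. The answer is negative, already for exponent $2$.

\begin{theorem}\label{thm:northcott}
There is a field $\mathcal K\subset\Qb$ with the Northcott property such that $\mathcal K\,\Qq^{(2)}$ contains elements of arbitrarily small positive height.
\end{theorem}

\subsection{Proof of theorem \ref{thm:northcott}}

\subsubsection{Strategy}
It suffices to prove the following.

\begin{proposition}\label{prop:step}
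Let $K$ be a number field and $C\ge1$. There is a finite extension $K'/K$ such that $h(\alpha)\ge C$ for all $\alpha\in K'\setminus K$, and such that $K'\Qq^{(2)}$ contains an element $\beta$ with $0<h(\beta)\le1/C$.
\end{proposition}

Indeed, start from $K_0=\Qq$, and let $K_i$ be given by the proposition for $K=K_{i-1}$ and $C=i$. Put $\mathcal K=\bigcup_iK_i$. The elements of $\mathcal K$ of height $<i$ lie in the number field $K_{i-1}$, so they are finite in number. The theorem follows.

The field $K'$ will be a specialization of a twisted Kummer extension of $K(T)$. This extension acquires functions of small height over a multiquadratic field, while its $K$-rational functions all have much larger height. Corollary \ref{cor:main} carries this gap over to the specialization.

\subsubsection{Functions on Kummer covers}

\begin{lemma}\label{lem:pade}
Let $Y'$ be a smooth projective curve over $\Qb$, and $w$ a function of degree $n'\ge1$ on $Y'$ with simple zeros and poles. Let $Y\subset Y'\times\Pp^1$ be the smooth curve $y^M=w$. Let $f$ be a non-constant function on $Y$, of degree $d$ with $2(d/n'+1)\le M$. Then $f=A(y)/B(y)$ for coprime polynomials $A,B$ over $\Qb(Y')$ such that
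\[s=\max(\deg A,\deg B)\le d/n'.\]
Furthermore $d\ge sn'+(M-2s)e$, where $e$ is the degree of the line bundle on $Y'$ generated by the coefficients of $A$ and $B$.
\end{lemma}

\begin{proof}
The function $y$ has $n'$ simple zeros and $n'$ simple poles on $Y$, all fixed by $\Gal(Y/Y')$. After a constant homography we may assume that $f$ is finite at these points. Put $k=\lfloor d/n'\rfloor+1$.

Suppose that the $2k$ functions $y^i$, $fy^i$ ($0\le i<k$) are linearly independent over $\Qb(Y')$. Then their images under $2k$ suitable elements of $\Gal(Y/Y')$ form a matrix with non-zero determinant $D$. We have $D=y^{k(k-1)}D_0$, where $D_0$ is a polynomial with constant coefficients, of degree $\le1$ in each of $2k$ conjugates of $f$. So $D_0$ has at most $2kd$ poles.

At a zero of $y$, expand the columns in powers of $y$. Only terms with $2k$ distinct exponents contribute to $D$. So $D$ vanishes to order $\ge k(2k-1)$, and $D_0$ to order $\ge k^2$. The same holds for $D_0$ at the poles of $y$, as one sees by using the functions $y^{-i}$, $fy^{-i}$. Hence $2n'k^2\le2kd$, contrary to the choice of $k$.

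So there is a linear relation. As $k\le M$, it gives $f=A(y)/B(y)$ with $s\le k-1$.

Finally, $A$ and $B$ define sections of a line bundle of bidegree $(e,s)$ on $Y'\times\Pp^1$. This bundle has degree $Me+sn'$ on $Y$. The two sections have no common component, so their common zero scheme has length $2se$. Therefore $d\ge Me+sn'-2se$.
\end{proof}

\begin{lemma}\label{lem:kummer}
Let $N\ge2$ and $M\ge N^2$. Let $a_1,b_1,\dots,a_N,b_N\in\Qb$ be distinct, and let $y_i^M=(T-a_i)/(T-b_i)$. Let $g_i$ be an automorphism of $\Qb(T,y_1,\dots,y_N)/\Qb(T)$ of order $M$ that fixes $y_l$ for $l\ne i$. If a function $f$ of this field is fixed by no $g_i$, then $\hg(f)\ge N/(2M)$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $\hg(f)\ge i/(2M)$ whenever $f\in\Qb(T,y_1,\dots,y_i)$ is fixed by none of $g_1,\dots,g_i$. This is trivial for $i=0$.

Let $i\ge1$ and suppose that $\hg(f)<i/(2M)$. Apply lemma \ref{lem:pade} to the curve $Y'$ of $\Qb(T,y_1,\dots,y_{i-1})$ and to $y=y_i$. Here $n'=M^{i-1}$ and $d/n'=M\hg(f)<N/2$. We obtain $f=A(y_i)/B(y_i)$ with $s<N/2$. Also $s\ge1$, since $g_i$ moves $f$.

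Scale $A$ and $B$ so that one coefficient is $1$. For $l<i$, the automorphism $g_l$ does not fix all the coefficients. So a general $\Qb$-linear combination $f'$ of them is fixed by none of $g_1,\dots,g_{i-1}$. Thus $e/n'\ge\hg(f')\ge(i-1)/(2M)$. The lemma gives
\[\hg(f)\ge\frac1M+\Big(1-\frac NM\Big)\frac{i-1}{2M}\ge\frac i{2M},\]
a contradiction.
\end{proof}

\subsubsection{Proof of proposition \ref{prop:step}}
Fix a power of two $N\ge96C(C+1)$. Fix a multiquadratic field $E$ of degree $N$ with $E\cap K=\Qq$, and put $V=\Gal(KE/K)\simeq\Gal(E/\Qq)$.

By the Tchebotarev density theorem there are arbitrarily large primes $p<p'\le p^2$ that are unramified in $K$ and split completely in the Hilbert class field of $E$. Let $a,b\in E$ generate prime ideals above $p$ and $p'$. By the unit theorem we may arrange that all complex absolute values of $a$ and $b$ are within a fixed factor of $p^{1/N}$ and $p'^{1/N}$ respectively. Put
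\[\Lambda=\frac{\log p}N,\qquad M=\lceil3C\Lambda\rceil .\]
We take $p$ large. Then $0<h(a/b)\le3\Lambda$, and $N^2\le M\le4C\Lambda$, and $M<p$.

\smallskip
\emph{The extension.} The $2N$ numbers $\sigma a$, $\sigma b$ ($\sigma\in V$) are distinct. Let
\[F'=KE\,(T,\ y_\sigma:\sigma\in V),\qquad y_\sigma^M=\frac{T-\sigma a}{T-\sigma b}.\]
This is a regular extension of $KE(T)$ of degree $M^N$. Let $V$ act on $F'$ by $\tau T=T$ and $\tau y_\sigma=y_{\tau\sigma}$, and let $F$ be the fixed field. Then $F'=F\otimes_KKE$.

Let $f\in F\setminus K$. If $f\in K(T)$, then $\hg(f)\ge1$. Otherwise, for some $\sigma$, the function $f$ is not in the field generated over $KE(T)$ by the $y_\tau$ with $\tau\ne\sigma$. As $f$ is $V$-invariant, this holds for every $\sigma$. Then lemma \ref{lem:kummer} applies to $f$. So $F$ has the geometric Bogomolov property with constant $c=N/(2M)$.

\smallskip
\emph{The radius.} Take $t_0=0$. Let $S$ consist of the archimedean places of $K$ and those dividing $M\disc(E)$. At the archimedean places we may take for $r_v$ a fixed multiple of $p^{1/N}$. At a finite place $v\in S$, all $\sigma a$ and $\sigma b$ are units, and the binomial series $(1+x)^{\pm1/M}$ converge for $|x|_v<|M|_v^2$. Every function of $F'$ integral over $K[T]$ is a polynomial in $T$, the $y_\sigma$, and the inverses of the $T-\sigma a$ and $T-\sigma b$. So we may take $r_v=|M|_v^2$. For large $p$ this gives
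\[\rho=\Lambda-2\log M-O(1)\ge\Lambda/2 .\]

\smallskip
\emph{The defect.} We claim that $\kappa=0$. The extension $KE/K$ is unramified outside $S$, and integral closure commutes with \'etale base change. So it suffices to check the claim for $F'$, at a place $w$ of $KE$ not above $S$. Suppose $w\nmid p'$. The functions $(T-\sigma b)y_\sigma$ are integral over $O_w[T]$, and the $\sigma b$ are units. So the values of the integral functions include the order
\[\bigotimes_{\sigma\in V}O_w[Y]/\big(Y^M-\sigma(a/b)\big).\]
All the factors are \'etale, except for a single Eisenstein factor when $w\mid p$. This order is therefore integrally closed. If $w\mid p'$, the same argument applies to the functions $(T-\sigma a)/y_\sigma$.

\smallskip
\emph{Conclusion.} By corollary \ref{cor:main}, $K'=F_0$ is a field, and every $\alpha\in K'\setminus K$ satisfies
\[h(\alpha)\ge\frac N{2M}\cdot\frac\Lambda{12}-\log2\ge\frac N{96C}-1\ge C.\]
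The field $K'E$ is a quotient of $F'_0=K'\otimes_KKE$. So it contains an $M$-th root $\beta$ of $a/b$, and $0<h(\beta)\le3\Lambda/M\le1/C$. \qed

\subsection{Three final remarks}

\subsubsection{On the constant in theorem \ref{thm:main}}
Take $F=\Qq(T^{1/n})$ with $n\ge2$, $S=\{\infty\}$ and $t_0=p$ a prime. Then $\rho=\log p$ and $\kappa=0$. For $\alpha=p^{1/n}$ we have $\eta(\alpha)=1/n$ and $h(\alpha)=\rho\,\eta(\alpha)$. So for no $n\geq 2$ can the constant $6$ be replaced by a number less than $1$.

\subsubsection{On the defect}
It cannot be omitted. The extension $\Qq(\sqrt T)$ has the same specialization $\Qq(\sqrt2)$ at all points $t_0=2k^2$, while the radius $\log(2k^2)$ is unbounded.

\subsubsection{On uniformly bounded local degrees}
Fields with uniformly bounded local degrees have the Bogomolov property \cite[theorem 2]{BZ}. So the field $\mathcal K\,\Qq^{(2)}$ is not one of them, and theorem \ref{thm:northcott} is compatible with the Northcott property for $K^{(d)}$. It shows that a proof for $K^{(3)}$ must use more about $K^{(2)}$ than its Northcott property.

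\begin{thebibliography}{MTWY}

\bibitem[Ab]{Ab} D.~Abramovich, A linear lower bound on the gonality of modular curves, \emph{Internat. Math. Res. Notices} (1996), 1005--1011.

\bibitem[Bo1]{Bo1} E.~Bombieri, On the Thue--Siegel--Dyson theorem, \emph{Acta Math.} 148 (1982), 255--296.

\bibitem[Bo2]{Bo2} E.~Bombieri, On Weil's ``th\'eor\`eme de d\'ecomposition'', \emph{Amer. J. Math.} 105 (1983), 295--308.

\bibitem[BZ]{BZ} E.~Bombieri and U.~Zannier, A note on heights in certain infinite extensions of $\Qq$, \emph{Rend. Lincei Mat. Appl.} 12 (2001), 5--14.

\bibitem[Bos]{Bost} J.-B.~Bost, Potential theory and Lefschetz theorems for arithmetic surfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 241--312.

\bibitem[CD]{CD} S.~Checcoli and P.~D\`ebes, Tchebotarev theorems for function fields, arXiv preprint, 2013.

\bibitem[De]{De} P.~D\`ebes, $G$-fonctions et th\'eor\`eme d'irr\'eductibilit\'e de Hilbert, \emph{Acta Arith.} 47 (1986), 371--402.

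\bibitem[DZ]{DZ} R.~Dvornicich and U.~Zannier, On the properties of Northcott and of Narkiewicz for fields of algebraic numbers, \emph{Funct. Approx. Comment. Math.} 39 (2008), 163--173.

\bibitem[Dy]{Dy} F.~J.~Dyson, The approximation to algebraic numbers by rationals, \emph{Acta Math.} 79 (1947), 225--240.

\bibitem[El]{El} J.~Ellenberg, Superstrong approximation for monodromy groups, in \emph{Thin groups and superstrong approximation}, MSRI Publ. 61, 2014.

\bibitem[EHK]{EHK} J.~Ellenberg, C.~Hall and E.~Kowalski, Expander graphs, gonality, and variation of Galois representations, \emph{Duke Math. J.} 161 (2012), 1233--1275.

\bibitem[Fe]{Fe} A.~Fehm, Three counterexamples concerning the Northcott property of fields, arXiv:1708.06599.

\bibitem[Ha]{Ha} P.~Habegger, Small height and infinite nonabelian extensions, \emph{Duke Math. J.} 162 (2013), 2027--2076.

\bibitem[Ih]{Ih} Y.~Ihara, Horizontal divisors on arithmetic surfaces associated with Belyi uniformizations, in \emph{The Grothendieck theory of dessins d'enfants}, LMS Lecture Note Ser. 200, 1994.

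\bibitem[JT]{JT} P.~K.~Jha and R.~Thangadurai, Heights in algebraic extensions of bounded root discriminant, arXiv:2612.33963.

\bibitem[Ka]{Ka} S.~Kala, On the Northcott property for infinite nonabelian extensions, arXiv:2612.42887.

\bibitem[Lan]{Lang} S.~Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem[Laz]{Laz} R.~Lazarsfeld, Lectures on linear series, in \emph{Complex algebraic geometry}, IAS/Park City Math. Ser. 3, 1997.

\bibitem[MTWY]{MTWY} S.~H.~Man, N.~Technau, M.~Widmer and P.~Yatsyna, Height lower bounds for elements of highly composite rings, arXiv:2608.11904.

\bibitem[Mo]{Mo} A.~Moriwaki, Bogomolov unstability on arithmetic surfaces, \emph{Math. Res. Lett.} 1 (1994), 601--611.

\bibitem[Re]{Re} I.~Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, \emph{Ann. of Math.} 127 (1988), 309--316.

\bibitem[SGA]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

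\bibitem[Si1]{Si1} J.~H.~Silverman, Lower bounds for height functions, \emph{Duke Math. J.} 51 (1984), 395--403.

\bibitem[Si2]{Si2} J.~H.~Silverman, The difference between the Weil height and the canonical height on elliptic curves, \emph{Math. Comp.} 55 (1990), 723--743.

\bibitem[So]{So} C.~Soul\'e, A vanishing theorem on arithmetic surfaces, \emph{Invent. Math.} 116 (1994), 577--599.

\bibitem[Wi]{Wi} M.~Widmer, On certain infinite extensions of the rationals with Northcott property, \emph{Monatsh. Math.} 162 (2011), 341--353.

\end{thebibliography}

\end{document}
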